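# Exact critical exponents at the onset of flow in a compressed frictional packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the onset of flow is a critical point in a two-dimensional lattice of compressed, non-rotating elastic grains with random Coulomb friction. At a relative distance Δ below the flow threshold, the stress has two crossover lengths, of order Δ^{−3/2} along the slip direction and Δ^{−1} across it. At smaller scales, box-averaged stresses fluctuate as L^{−1/2}. These bounds are two-sided and hold in every equilibrium state, whatever the loading history. The inelastic strain fluctuates at least as strongly. Above the threshold, the smallest scale at which a flow can be homogeneous is of order |Δ|^{−1}. No shear band of finite thickness is selected.

## Introduction

Does a granular medium approach failure through a critical point? Gimbert, Amitrano and Weiss [1] simulated compressed frictional disks and reported stress and strain correlation lengths diverging with a common exponent ν = 1.3 ± 0.1. They found no sign of a characteristic shear band thickness.

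Later work has not settled the matter. Compression experiments give ν = 1.1 ± 0.2 [2], and simulations of frictionless grains give ν ≈ 1.7–1.8 [3]. Lin et al. [4] dispute the growing length of [1], and find that the length extracted from strain maps depends on the strain window. Mayya et al. [5] attribute the divergences in damaging solids to an ordinary bifurcation.

The closest theoretical work concerns perfectly plastic networks. Roux and Hansen [6] interpreted their yield point as critical on numerical grounds. Their yield surface and finite-size strength show directed-polymer exponents [7], and optimal paths also control the flow of yield stress fluids above threshold [8]. We know of no proof that a stress correlation length diverges below the threshold of a frictional assembly.

In this letter we give such a proof, with exact exponents. We keep the contact law of [1], but we simplify the geometry and study accumulated fields. The theorems therefore concern a solvable relative of the packings simulated in [1], and not those packings themselves.

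## Loading mode

We consider a periodic N×N square packing of identical grains of unit size. Contacts follow the Cundall–Strack law [9]: normal and tangential stiffness k, no tension, and incremental Coulomb sliding. Any dissipative damping is allowed. Rotations are blocked, and displacements are small, so that contact normals are fixed. The friction coefficients are independent, equal to μ₀ + μ₁ξ, where ξ is a standard exponential variable, μ₀ ≥ 0 and μ₁ > 0.

The sample is compressed by a vertical stress σ₁ and a horizontal stress σ₃ > 0. A simple shear stress τ ≥ 0 then drags the upper rows to the left.

Vertical displacements act only on the normal forces between rows and on the tangential forces within rows. These forces keep their initial values σ₁ and 0. Each contact between rows thus has a fixed sliding threshold t, equal to σ₁ times its friction coefficient.

We take μ₁σ₁ as the unit of force and set μ₀ = 0. The general case follows by adding μ₀σ₁ to τ, to the thresholds and to the tangential forces between rows.

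For the grain z = (x,y), let T(z) be the tangential force at its bottom contact and H(z) the normal force at its left contact. Let u be the leftward displacement, and set a(z) = u(z) − u(z−e_y) and b(z) = u(z) − u(z−e_x). Then

$$T=k(a-p),\qquad H=k(b+o),$$

where p is the slip and o ≥ 0 is the opening, with oH = 0. We write ⟨·⟩ for spatial means and 𝔼 for disorder averages.

## Position of the problem

A force network is *admissible* at load τ if ⟨T⟩ = τ, ⟨H⟩ = σ₃ and

$$H(z+e_x)-H(z)=T(z)-T(z+e_y),\qquad |T|\le t,\qquad H\ge0. \tag{1}$$

Every equilibrium reached in a test is admissible. Summation by parts gives the virtual work identity ⟨Ta + Hb⟩ = τ⟨a⟩ + σ₃⟨b⟩ for every displacement field.

We will show that the flow threshold is

$$\tau_c=\tfrac12\Big(\sqrt{\sigma_3^2+4\sigma_3}-\sigma_3\Big). \tag{2}$$

Put δ = τ_c − τ, so that the control parameter of [1] is Δ = δ/τ_c. The slip direction will have slope

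$$s=\frac{d\tau_c}{d\sigma_3}=\frac{(1-\tau_c)^2}{\tau_c(2-\tau_c)} .$$

We write v_ℓ = (ℓ, ⌊sℓ⌋).

Label each pore by the grain at its upper right. By force balance there is a potential ψ on the pores with

$$\psi(z+e_x)-\psi(z)=T(z),\qquad \psi(z+e_y)-\psi(z)=-H(z).$$

Its increments are the horizontal forces transmitted across segments, and φ = ψ − τx + σ₃y is periodic. We measure the heterogeneity of the stress along the slip direction, and in boxes, by

$$S(\ell)=\frac{\langle|\varphi(z+v_\ell)-\varphi(z)|\rangle}{\ell},\qquad F(L)=\langle|H_L-\sigma_3|\rangle\ \text{ or }\ \langle|T_L-\tau|\rangle .$$

The subscript L denotes an average over an L×L box. Statements about F hold for both choices. Short-range correlations would give F = O(1/L).

The difficulty is that (1) has very many solutions, and the loading history selects one of them. Admissible potentials are the subsolutions in the variational formula for passage times [10]. Cube-root fluctuations are known for special stationary solutions, which correspond to δ = 0 [11]. We need to control all solutions, for δ > 0 as well.

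## Analytical approach

A *staircase* is a path of pores that steps right or up. A step from z to the right costs t(z), and upward steps are free. Let G(z,z′) be the least cost from z to z′. This is the Seppäläinen–Johansson model with exponential weights [12].

If a staircase has m horizontal and n vertical steps, its *offset* is d = n − sm and its *excess* is its cost minus τ_c m − σ₃n. Let X(z,z′) be the least excess from z to z′. Summing (1) along a staircase gives, in every admissible state,

$$\varphi(z')-\varphi(z)\le X(z,z')+\delta m. \tag{3}$$

Below, the constants c, C and L₀ depend only on σ₃. "With high probability" means with probability tending to one as N → ∞, all other parameters being fixed. We use the law of large numbers for spatial means of functions whose range of dependence on the thresholds is bounded or has an exponential tail.

We need four known facts about the infinite lattice.

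**(A)** G has the law of the least eigenvalue of AA*, where A is an n₁×n₂ standard complex Gaussian matrix, with n₁ = n+1 and n₂ = m+n [13].

**(B)** This spectrum has the law of that of EEᵀ, where E is lower bidiagonal with independent positive entries [14]. The squared diagonal entries α_i² and subdiagonal entries β_i² are Gamma variables of shapes n₂−i+1 and n₁−i.

**(C)** If n/m → s, then (√n₂ − √n₁)² − G, divided by a constant times m^{1/3}, converges in law to the Tracy–Widom GUE distribution [15]. The support of that distribution is ℝ.

**(D)** For θ > 1, let Z(θ) = θ/(θ−1). Let ν_θ be the law with an atom 1/Z at zero and density e^{−(θ−1)h}/Z on h > 0. Prescribe T on the bottom row of a quadrant and H on its left column. Fill the quadrant using force balance and

$$T(z+e_y)=\min\{t(z+e_y),\,T(z)+H(z)\}.$$

Then H ≥ 0 and T ≤ t above the bottom row. Suppose that the boundary data are independent, with T exponential of rate θ and H of law ν_θ. Then the same laws, with independence, hold for T along every row and for H along every column [16].

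Fact (D) holds because T+H is exponential of rate θ−1. Its minimum with t is exponential of rate θ, and the remainder is independent of that minimum and has law ν_θ. The means

$$\mathbb E T=\frac1\theta,\qquad \mathbb E H=-(\ln Z)'(\theta)=\frac1{\theta(\theta-1)}$$

parametrize the curve (2). We call B the potential of this construction, with B(0) = 0.

Our first tool combines the identity of Rains and of Emrah, Janjigian and Seppäläinen [17] with the stopping argument of ruin theory.

**Lemma 1.** *Fix a pore z′ and a small λ > 0. There is a random variable ζ ≥ 0, with P(ζ > r) ≤ 2e^{−r}, such that all staircases ending at z′ have excess at least*

$$\lambda|d|-C\lambda^2m-\zeta/\lambda. \tag{4}$$

*The same holds for staircases with a fixed starting pore.*

*Proof.* Let θ₁ > 1 and θ₂ = θ₁ + λ. In (D), use the rate θ₁ for T and the law ν_{θ₂} for H. Write

$$B(x,y)=-\sum_{j<y}H(0,j)+\sum_{i<x}T(i,y).$$

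The factor e^{λH} turns ν_{θ₂} into [Z(θ₁)/Z(θ₂)] ν_{θ₁}. Under the new law, the T(i,y) are independent exponentials of rate θ₁. Hence

$$\mathbb E\,e^{-\lambda B(x,y)}=\Big(\frac{\theta_1}{\theta_2}\Big)^x\Big(\frac{Z(\theta_1)}{Z(\theta_2)}\Big)^y=e^{-\lambda\Lambda(x,y)},\qquad \Lambda=\bar\tau x-\bar\sigma y,$$

where τ̄ and σ̄ are the averages of 1/θ and 1/(θ(θ−1)) over [θ₁,θ₂].

Call a pore z above the bottom row *weak* if G(z,z′) < Λ(z′−z) − r/λ. Let z* be the lowest weak pore in the rightmost column containing one. The event z* = z and the value G(z,z′) depend only on thresholds in the column of z and to its right. They are therefore independent of B(z). Since B(z′) ≤ B(z) + G(z,z′),

$$e^{-\lambda\Lambda(z')}\ge\sum_z e^{-\lambda\Lambda(z)}\,\mathbb E\big[e^{-\lambda G(z,z')};z^*=z\big]\ge e^{r}e^{-\lambda\Lambda(z')}\,P(z^*\text{ exists}).$$

So a weak pore exists with probability at most e^{−r}. This remains true when the corner of the quadrant recedes to infinity.

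Now place the interval [θ₁,θ₂] so that σ̄ = σ₃ ± λ. The corresponding arc of (2) lies within O(λ²) of the tangent at σ₃, so τ̄ ≥ τ_c ± sλ − Cλ². The two signs together give (4). A half-turn of the lattice gives the last statement. ∎

**Lemma 2.** *Let ℓ be large.*

*(i) If ℓ/2 ≤ m ≤ 2ℓ and d = O(ℓ^{2/3}), then 𝔼X² ≤ Cℓ^{2/3}. The largest absolute offset D along the optimal staircase satisfies 𝔼D² ≤ Cℓ^{4/3}.*

*(ii) For each R there is p_R > 0 such that P(X(0,v_ℓ) ≤ −Rℓ^{1/3}) ≥ p_R for all large ℓ.*

*(iii) Let Y_ℓ(z) be the least excess of a staircase with ℓ horizontal steps ending at z. Then 𝔼Y_ℓ ≥ cℓ^{1/3} and 𝔼Y_ℓ² ≤ Cℓ^{2/3}.*

*Proof.* Lemma 1 with λ = ℓ^{−1/3} controls the negative parts of X and Y_ℓ. A Taylor expansion gives

$$(\sqrt{n_2}-\sqrt{n_1})^2=\tau_cm-\sigma_3n+O(1+d^2/\ell).$$

Thus (ii) follows from (A) and (C).

For the positive part of X we use a test vector, as in [18]. Let q = ⌈ℓ^{1/3}⌉, and let f_i = min(i, q+1−i) for 0 ≤ i ≤ q+1. By (A) and (B), G is stochastically bounded by

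$$Q=\|f\|^{-2}\sum_{i=1}^q(\alpha_if_i-\beta_if_{i+1})^2,\qquad \|f\|^2\asymp q^3 .$$

The variables α_i², β_i² and α_iβ_i have means n₂, n₁ and √(n₁n₂) up to O(q), and variances O(ℓ). Therefore

$$\mathbb EQ\le(\sqrt{n_2}-\sqrt{n_1})^2+\frac{\sqrt{n_1n_2}}{\|f\|^{2}}\sum_{i=0}^q(f_{i+1}-f_i)^2+O(q).$$

The last two terms are O(ℓ^{1/3}). The q summands of Q are independent, so Var Q = O(ℓ/q). This bounds 𝔼X², and also 𝔼Y_ℓ², because Y_ℓ(z) ≤ X(z−v_ℓ,z).

Next, cut the optimal staircase where its offset is largest, and apply Lemma 1 from both ends. This gives

$$\ell^{-1/3}D\le X+(C+\zeta+\zeta')\,\ell^{1/3},$$

which completes (i).

It remains to bound 𝔼Y_ℓ from below. Take (D) with θ = 1/τ_c and the endpoint (ℓ,n), with n large. For 1 ≤ y ≤ n, put X_y = X((0,y),(ℓ,n)) and W(y) = B(0,y) + σ₃y. Then W is a centred random walk, independent of the thresholds. The variable B(ℓ,n) − τ_cℓ + σ₃n has mean zero and is at most W(y) + X_y for every y.

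Let y* minimize X_y. Fix two heights, n − ⌊sℓ⌋ and the height ⌈ℓ^{2/3}⌉ below it, and let y′ be the one farther from y*. Since 𝔼W(y*) = 0,

$$0\le\mathbb E\min_y\,[W(y)+X_y]\le\mathbb EX_{y^*}-\mathbb E\big[W(y^*)-W(y')-(X_{y'}-X_{y^*})\big]^+ .$$

By the moment bounds, X_{y′} − X_{y*} ≤ Cℓ^{1/3} with probability at least 1/2. Given the thresholds, W(y*) − W(y′) is an increment over at least ℓ^{2/3}/2 steps. By the central limit theorem it exceeds (C+1)ℓ^{1/3} with probability at least c. Hence 𝔼X_{y*} ≥ cℓ^{1/3}, and we let n → ∞. ∎

## Results

### Macroscopic behaviour

Let τ_N be the largest load at which the sample has an admissible state. No equilibrium exists above it.

**Theorem 1.** *Under a constant load τ < τ_N, the total amount of sliding is finite. Moreover, 𝔼(τ_N − τ_c)⁺ ≤ CN^{−2/3}, and τ_N ≥ τ_c − C(ln N/N)^{2/3} with high probability.*

In the original units, the threshold is therefore

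$$\tau_c=\mu_0\sigma_1+\tfrac12\Big(\sqrt{\sigma_3^2+4\mu_1\sigma_1\sigma_3}-\sigma_3\Big).$$

This is the Legendre transform of the time constant found in [16]. As in [1], the macroscopic friction lies below the microscopic one. For μ₀ = 0, μ₁ = 1 and σ₁ = σ₃, it equals (√5−1)/2.

*Proof.* Define the *gain* of a staircase as τm − σ₃n minus its cost. By (3), a staircase that closes on the periodic cell cannot have positive gain at an admissible load.

Conversely, suppose that no closed staircase has positive gain. Then the largest gain M(z) ≥ 0 among staircases ending at z is finite. Take φ = −M. Appending a step shows that T ≤ t and H ≥ 0. Deleting the last horizontal step shows that M(z+e_x) ≤ M(z) + τ, that is, T ≥ 0. This state is admissible, so

$$\tau_N=\min_{\text{closed staircases}}\frac{\text{cost}+\sigma_3n}{m}. \tag{5}$$

For small δ > 0, Lemma 1 with λ = c√δ gives

$$\text{gain}\le-c\,\delta\,(m+n)+C\zeta\,\delta^{-1/2}. \tag{6}$$

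Staircases of N−1 steps do not wrap around the cell. By (6), they all have negative gain, except with probability 2N²exp(−cδ^{3/2}N). Closed staircases then have negative gain too, as one sees by repeating them and cutting the result into such pieces. This proves the lower bound on τ_N.

Averaging (3) over z gives τ_N − τ_c ≤ ⟨X(z,z+v_ℓ)⟩/ℓ. Lemma 2(i) with ℓ = ⌊cN⌋ gives the upper bound.

The dynamical statement follows from the Melan–Koiter argument [19]. For τ < τ_N, mix an admissible state at τ_N with the unsheared state. This gives an admissible state (T*,H*) at τ with |T*| ≤ (τ/τ_N)t. Let

$$V=\text{kinetic energy per grain}+\Big\langle\frac{(T-T^*)^2+(H-H^*)^2}{2k}+H^*o\Big\rangle\ \ge0 .$$

The power balance and virtual work give

$$\dot V\le\langle T^*\dot p-t|\dot p|\rangle\le-(1-\tau/\tau_N)\langle t|\dot p|\rangle .$$

Hence the time integral of ⟨t|ṗ|⟩ is finite. ∎

### Multi-scale analysis

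We begin with the stress. The next theorem is our main result.

**Theorem 2.** *Fix ℓ, L ≥ L₀. With high probability, all admissible states with δ ≥ 0 satisfy*

$$c\,\ell^{-2/3}-2\delta\le S(\ell)\le C\ell^{-2/3}+2\delta, \tag{7}$$

$$cL^{-1/2}-C\delta L^{1/2}\le F(L)\le C\big(L^{-1/2}+\delta L^{1/2}\big). \tag{8}$$

*Proof.* Any increment of φ has zero spatial mean. Its mean absolute value is therefore twice the mean of its positive part, and also twice the mean of its negative part. For a displacement r = (m,n) with m, n ≥ 0, (3) gives

$$2\langle X^-\rangle-2\delta m\le\langle|\varphi(z+r)-\varphi(z)|\rangle\le2\langle X^+\rangle+2\delta m, \tag{9}$$

where X = X(z,z+r). Lemma 2 now gives (7).

For (8), put ℓ = ⌈L^{3/2}⌉ and v = v_ℓ. The increment of φ over Le_y is a difference of increments over v and v − Le_y. By (9) and Lemma 2(i), its mean absolute value is at most C(L^{1/2} + δL^{3/2}). The same holds over Le_x. The box fluctuations H_L − σ₃ and T_L − τ are averages of these increments divided by ∓L. This proves the upper bound.

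For the lower bound, the idea is that among several neighbouring strips, one is too weak to carry the mean load. Let K and J be integers, and define

$$X_j=X(z_j+v,\,z_j+2v),\qquad z_j=z+jJLe_y,\qquad 0\le j<K .$$

Fix R. By Lemma 2(i), we can choose J so that P(D ≥ JL/2) ≤ p_R/2. Consider the strip of offsets |d| < JL/2 around the j-th segment. With probability at least p_R/2, it contains a staircase joining the endpoints of that segment with excess at most −Rℓ^{1/3}.

The strips are disjoint, so these events are independent. For K large enough, one of them occurs with probability at least 1/2. Thus

$$\mathbb E\min_jX_j\le-\tfrac12R\,\ell^{1/3}+\mathbb EX_0^+\le\big(C-\tfrac12R\big)\ell^{1/3}.$$

Let j* be the minimizing index. Let Φ(z) be the average of φ(z+q) over q ∈ {0,…,L−1}², and set Γ(z) = Φ(z+3v) − Φ(z). Apply (3) along the route

$$z_{j^*}+q\ \to\ z_{j^*}+v\ \to\ z_{j^*}+2v\ \to\ z_{j^*}+3v+q,$$

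and average over q. This gives Γ(z_{j*}) ≤ U(z) + 3δℓ, where U is the averaged sum of the three least excesses.

The outer legs use columns disjoint from those that determine j*. By Lemma 2(i), each has expected excess at most Cℓ^{1/3}. We can therefore fix R, and then J and K, independently of L, so that 𝔼U ≤ −2ℓ^{1/3}. With high probability ⟨U⟩ ≤ −ℓ^{1/3}. This event involves only the thresholds, and not the state.

One passes from z to z_{j*} in at most KJ steps of size Le_y, so

$$\Gamma(z)\le U(z)+3\delta\ell+\sum_{i<KJ}\big|\Gamma(z+(i+1)Le_y)-\Gamma(z+iLe_y)\big| .$$

Taking spatial means and using ⟨Γ⟩ = 0, we obtain

$$2KJ\,\langle|\Phi(z+Le_y)-\Phi(z)|\rangle\ge\ell^{1/3}-3\delta\ell. \tag{10}$$

Since Φ(z+e_y) − Φ(z) = σ₃ − H_L(z), this is the lower bound for H.

For T, write Le_y = (m,L) − me_x with m = ⌈L/s⌉. By (9), the increment of Φ over (m,L) has mean absolute value at most C(L^{1/3} + δL). The increment over me_x has mean absolute value at most m⟨|T_L − τ|⟩. Inequality (10) then gives the bound for T, once L₀ is large enough. ∎

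As in [1], we define correlation lengths as crossover scales.

- Let l*_∥ be the first ℓ ≥ L₀ at which S(ℓ) ≤ 3δ. At this scale, load fluctuations have dropped to the order of the remaining margin.
- Let l*_⊥ be the first L ≥ L₀ at which F(L) ≤ 3C√δ, with C as in (8). The scale √δ is the distance one can move parallel to the curve (2) before crossing it.

For small δ > 0, Theorem 2 shows that with high probability **every admissible state** has

$$l^*_\parallel\asymp\Delta^{-3/2},\qquad l^*_\perp\asymp\Delta^{-1}. \tag{11}$$

Well below these lengths, S ≍ ℓ^{−2/3} and F ≍ L^{−1/2}. In particular, this applies to the equilibria reached under Cundall–Strack dynamics.

These scaling ranges cannot be extended. By (6), the state φ = −M has ⟨M⟩ ≤ Cδ^{−1/2} with high probability. In that state,

$$S(\ell)\le C\delta^{-1/2}/\ell,\qquad F(L)\le C\delta^{-1/2}/L,$$

and these bounds fall below the critical laws beyond the lengths (11).

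We turn to the strain. Let a tilde denote a box average minus the spatial mean. Box averaging preserves force balance and compatibility, so virtual work gives ⟨T̃ã + H̃b̃⟩ = 0. Inserting the contact law gives

$$\langle\tilde T^2+\tilde H^2\rangle=k\langle\tilde H\tilde o-\tilde T\tilde p\rangle .$$

By the Cauchy–Schwarz inequality and (8), every equilibrium, after any loading history, satisfies

$$\langle\tilde p^2+\tilde o^2\rangle^{1/2}\ge\frac{F(L)}{k}\ge\frac{c}{k}\,L^{-1/2}\qquad(L_0\le L\le c/\delta). \tag{12}$$

The inelastic strain is thus anomalously correlated over at least the same diverging range as the stress.

For the total strain we obtain matching bounds on the flowing side. A *mechanism* is a displacement of rigid grains in which contacts only slide forward or open: a = p ≥ 0 and b = −o ≤ 0, with γ = ⟨p⟩ > 0. It can be *driven* at load τ if the applied work covers the friction:

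$$\tau\gamma\ge\langle tp\rangle+\sigma_3\langle o\rangle .$$

Its shear strain at scale L, and the relative heterogeneity of that strain, are

$$\gamma_L(z)=\frac{u(z+Le_y)-u(z)}{L},\qquad I(L)=\frac{\langle(\gamma_L-\gamma)^2\rangle^{1/2}}{\gamma}.$$

**Theorem 3.** *Fix L ≥ L₀ and a small ε > 0. With high probability, every mechanism driven at τ_c + ε has I(L) ≥ c − CεL, and some such mechanism has I(L) ≤ C/(εL).*

The smallest scale at which a flow can be homogeneous is therefore of order |Δ|^{−1}. It has the same exponent as l*_⊥.

*Proof.* Compatibility reads

$$p(z)+o(z)=p(z-e_x)+o(z-e_y).$$

So a mechanism is a conserved flow along rightward and upward steps, and hence a positive combination of closed staircases.

On a closed staircase, sum the excesses of the portions that run from just after one horizontal step to just after the ℓ-th next one. The result is ℓ times the total excess. Therefore

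$$\varepsilon\gamma\ge\langle tp\rangle+\sigma_3\langle o\rangle-\tau_c\gamma\ge\frac{\langle p(z)\,Y_\ell(z+e_x)\rangle}{\ell}\ge\frac{\langle\gamma_L\,h\rangle}{\ell}, \tag{13}$$

where

$$h(z)=\min_{1\le j\le L}Y_\ell(z+e_x+je_y).$$

Take ℓ′ = ⌈L^{3/2}⌉ and ℓ = Aℓ′, with A an integer. Extend the staircase that realizes h(z) to the pore z″ = z + e_x + v_{ℓ′}. The extension uses new columns. Conditioning on the old ones and using Lemma 2(i),

$$h\ge\mathbb E\big[Y_{\ell+\ell'}(z'')\,\big|\,\text{old columns}\big]-CL^{1/2}.$$

By Lemma 2(iii), we can fix A so that 𝔼h ≥ 2L^{1/2}. The same inequality, together with h ≤ Y_ℓ(z+e_x+e_y), gives 𝔼h² ≤ CL. Finally,

$$\langle\gamma_Lh\rangle\ge\gamma\big(\langle h\rangle-I(L)\,\langle h^2\rangle^{1/2}\big),$$

so (13) gives the lower bound.

For the upper bound, take ℓ = ⌈(C/ε)^{3/2}⌉. Superpose, with weight γ/ℓ, the optimal staircases from every pore z to z + v_ℓ. This is a conserved flow with mean slip γ. It is driven at τ_c + ε, because ⟨X⟩/ℓ ≤ ε by Lemma 2(i).

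Optimal staircases are almost surely unique, so those starting in one column are ordered. Count those that cross a given later column below a given height. This count differs by more than r+2 from the count for straight lines of slope s only if one of two specified staircases has D ≥ r. By Lemma 2(i), the number that cross a window of height L is thus L + O(ℓ^{2/3}) in root mean square. Averaging over the ℓ starting columns gives I(L) ≤ Cℓ^{2/3}/L. ∎

In this packing, then, the critical picture proposed in [1] holds, with two exact exponents in place of one fitted exponent. The lengths (11) describe equilibrium states, so they involve no time or strain window.

Three questions remain open. We have not treated stress rates, nor the multifractality reported for them in [1]. Below the threshold, our strain estimate (12) is a lower bound for the inelastic part only. Finally, we have not shown that the exponents survive free rotations or geometric disorder. The measured value 1.3 lies between our two exponents, but we do not claim to have derived it.

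We close with the thickness of the shear band, for which [1] gave only numerical indications.

**Theorem 4.** *Almost surely, the mechanism driven at τ_N is unique up to a factor, and it is a single closed staircase. For fixed L ≥ L₀, with high probability, no closed staircase that stays within a straight band of vertical thickness L can be driven below τ_c + c/L.*

*Proof.* A mechanism driven at τ_N is a combination of simple closed staircases attaining the minimum (5). Distinct simple closed staircases have distinct sets of horizontal steps. Since the thresholds have a density, their ratios in (5) are almost surely distinct. This proves the first statement.

Now suppose that the horizontal step in each column x lies at one of the heights y_x+1, …, y_x+L, where y_x = ⌊y₀ + s′x⌋ for some y₀ and s′. As in (13), the excess of the staircase is at least ℓ^{−1}Σ_x h(x,y_x). Cut this sum into blocks of N columns. Modulo the cell, the number of possible sequences (y_x) in a block is polynomial in N.

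For each sequence, the terms are bounded below by −τ_cℓ, and they are independent at distances greater than ℓ. Their mean is at least 2L^{1/2} − o(1) as N → ∞. Truncate them from above, and apply Hoeffding's inequality to boundedly many independent subfamilies. The block average then falls below L^{1/2} with probability exponentially small in N.

A union bound shows that, with high probability, every such staircase has excess at least L^{1/2}/ℓ ≥ c/L per horizontal step. ∎

Since τ_N → τ_c, the slip line at the onset of flow is one contact thick, yet it leaves every straight band of fixed width as the sample grows. The transition selects no finite band thickness.
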